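# Security and Efficiency with Byzantine Sensors: A Short Proof of the Fundamental Trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fusion center tests a binary hypothesis using $m$ sensors, $n$ of which may report arbitrary data. Ren, Yan and Mo determined which pairs of error exponents, one without an attacker (efficiency) and one under the worst attack (security), a single detector can attain. We give a short, self-contained proof of their theorem. The main step is a new detector, which adds the sensors' log-likelihood ratios after clipping the total of the $n$ largest and the total of the $n$ smallest. If it errs, then an ordinary likelihood ratio test on benign sensors errs, so Markov's inequality and a union bound give achievability. The fundamental limits come from the same tests. No large deviation principle is used, one assumption is removed, and the error bounds hold at every time. We also prove the optimality of the original detector.

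**Index Terms.** Hypothesis testing, Byzantine attacks, security, efficiency, error exponents, clipping.

## I. Introduction

*Background and Motivations:* A detector that guards against compromised sensors must discount extreme reports, which may cost accuracy when all reports are honest. Ren, Yan and Mo [1] determined this cost exactly. Their result consists of limits that bind every detector [1, Theorem 3] and a detector that meets them [1, Theorem 4].

Their detector is built from sublevel sets of rate functions in $\mathbb R^m$. Its analysis establishes smoothness and strict convexity of these functions, solves a constrained optimization problem, derives five relations between sets and then four inclusions, and applies the multidimensional Cramér theorem. We show that the trade-off can be proved without these steps.

*Our Work and its Contributions:* Sort the time-averaged log-likelihood ratios of the sensors. Let $L$, $K$ and $H$ be the sums of the lowest $n$, the middle $m-2n$ and the highest $n$. For a target efficiency $z_e$ and security $z_s$, we decide by the sign of

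$$\max\{L,-\tau\}+K+\min\{H,\tau\},\qquad \tau=z_e-z_s .$$

The contributions are as follows.

1. This one-parameter family attains the whole trade-off (Theorem 2). Bounding $\min\{H,\tau\}$ by $H$ proves efficiency, and bounding it by $\tau$ proves security.
2. The fundamental limits all follow from one comparison between two possible sets of benign sensors (Theorem 1).
3. We also prove the guarantee for the particular detector of [1] (Theorem 3). One linear inequality replaces the optimization problem and the set relations. The characterization of the trade-off does not depend on this step.

The only probabilistic tools are the inequalities of Markov and Jensen and the weak law of large numbers. We do not need the moment generating functions to be finite near the origin, which is Assumption 4 of [1].

*Related Literature:* The model and the theorem are due to [1], as is the attack in our converse, which imitates the opposite hypothesis. Later work treats heterogeneous sensors [2] and tests with a stopping rule [3]. At $\tau=0$, when $L\le 0\le H$, our statistic is the trimmed sum of Yan, Ren and Mo [4]. Clipping likelihood ratios goes back to Huber [5], who clips each observation, whereas we clip two block totals. The trade-off between two simple hypotheses (Lemma 1) and its proof by tilting are classical [6]–[8], and we include the proof.

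The idea of assembling a test from pairwise tests is also known; see Goldenshluger, Juditsky and Nemirovski [9], who build on work of Le Cam and Birgé. The argument closest to ours is that of Mallick and Chebolu [10]. In a network model with finite alphabets, they compare candidate fault sets by likelihood ratios on the sources that are correct under both, and take a union bound. Their main theorem concerns the worst-case exponent alone, and their decoder ranges over pairs of fault sets. What we add is that, with suitable thresholds, four kinds of comparison give the entire trade-off and collapse into one clipped sum.

*Organization:* Section II gives the model, Section III treats two simple hypotheses, and Section IV states the main results. An extension, an example and the conclusion follow in Sections V–VII. The main proofs are in the appendices.

*Notations:* $\mathbb R_+=[0,\infty)$, $x^+=\max\{x,0\}$ and $\mathcal M=\{1,\dots,m\}$. The *rate* of a sequence $e(k)\in[0,1]$ is $\liminf_{k\to\infty}-\frac1k\log e(k)$.

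## II. Problem Formulation

Sensor $i\in\mathcal M$ measures $y_i(t)\in\mathbb R$ at times $t=1,2,\dots$. All measurements are i.i.d., with law $\nu$ if $\theta=0$ and law $\mu$ if $\theta=1$. The two laws are mutually absolutely continuous, and $\lambda=\log(d\mu/d\nu)$.

**Assumption 1.** The divergences $D(1\|0)=\int\lambda\,d\mu$ and $D(0\|1)=-\int\lambda\,d\nu$ are positive and finite.

A detector is a sequence $f=(f_k)$ of measurable maps $f_k:\mathbb R^{mk}\to[0,1]$. The value of $f_k$ is the probability of deciding $1$, given the reports up to time $k$.

### A. Attack Model

The attacker controls a fixed set $\mathcal I\subseteq\mathcal M$ of $n$ sensors. The detector knows $n$ but not $\mathcal I$. A *benign* sensor $i\notin\mathcal I$ reports $y_i'(t)=y_i(t)$. The other reports are chosen by a causal, possibly random strategy $g$, which may depend on $f$, $\theta$, $\mathcal I$ and the measurements of the sensors in $\mathcal I$. The proofs are unchanged if $g$ sees all measurements. The attacker may leave any report intact, and $g=\mathbf 0$ denotes no attack.

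For $\mathcal O\subseteq\mathcal M$, suppressing the time $k$, write

$$\bar\lambda_i=\frac1k\sum_{t=1}^k\lambda(y_i'(t)),\qquad \Sigma_{\mathcal O}=\sum_{i\in\mathcal O}\bar\lambda_i .$$

### B. Asymptotic Detection Performance

Let $\epsilon(k)$ be the error probability at time $k$, maximized over $\theta$ and $\mathcal I$, and let $\rho(f,g)$ be its rate. Efficiency and security are

$$\mathcal E(f)=\rho(f,\mathbf 0),\qquad \mathcal S(f)=\inf_g\rho(f,g).$$

The problem is to determine how large they can be together.

Say that $f$ *attains $z$ on* $\mathcal A\subseteq\mathcal M$ if its error probability has rate at least $z$, for both values of $\theta$ and every attack that leaves $\mathcal A$ intact. Then $\mathcal E(f)\ge z$ means that $f$ attains $z$ on $\mathcal M$, and $\mathcal S(f)\ge z$ means that $f$ attains $z$ on every set of size $m-n$.

## III. Preliminary: Testing Two Simple Hypotheses

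Define

$$c(w)=-\log\int e^{w\lambda}d\nu,\qquad I_\theta(x)=\sup_{w\in\mathbb R}\{(w-\theta)x+c(w)\}. \tag{1}$$

Since $d\mu=e^\lambda d\nu$, the functions $I_0,I_1$ are the rate functions of [1]. We have $c(0)=c(1)=0$, and hence $I_\theta\ge0$. Exchanging the hypotheses replaces $\lambda$ by $-\lambda$, $c(w)$ by $c(1-w)$, and $I_\theta(x)$ by $I_{1-\theta}(-x)$. We refer to this as *symmetry*.

For $w\in[0,1]$, let $Q_w$ be the probability measure with $dQ_w=e^{w\lambda+c(w)}d\nu$, and let $\xi(w)=\int\lambda\,dQ_w$. As $e^{w\lambda}\le1+e^\lambda$, dominated convergence shows that $c$ and $\xi$ are continuous on $[0,1]$. For every real $v$, Jensen's inequality gives

$$e^{c(w)-c(v)}=\int e^{(v-w)\lambda}dQ_w\ge e^{(v-w)\xi(w)} .$$

So at $x=\xi(w)$ the supremum in (1) is attained at $w$:

$$d_\theta(w)\triangleq I_\theta(\xi(w))=(w-\theta)\xi(w)+c(w). \tag{2}$$

In particular, $d_0(0)=d_1(1)=0$ and $d_0(1)=D(1\|0)$. By (1) and (2), for $w\in[0,1]$,

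$$(1-w)I_0(x)+wI_1(x)\ge c(w),\quad\text{with equality at }x=\xi(w). \tag{3}$$

**Definition 1.** For an integer $p\ge0$, a pair $(a,b)\in\mathbb R_+^2$ is *$p$-feasible* if

$$(1-w)a+wb\le p\,c(w)\quad\text{for some }w\in[0,1]. \tag{4}$$

A pair with a zero entry is always feasible, by taking $w=0$ or $w=1$. The next lemma, proved in Appendix A, says that the $p$-feasible pairs are the error exponents available from $p$ benign sensors.

**Lemma 1.** Let $(a,b)\in\mathbb R_+^2$.

1. If $(a,b)$ is $p$-feasible and $\mathcal O$ is a fixed set of $p$ benign sensors, then
$$\mathbb P_0(\Sigma_{\mathcal O}\ge a-b)\le e^{-ka},\qquad \mathbb P_1(\Sigma_{\mathcal O}\le a-b)\le e^{-kb}.$$
2. Let $\phi_k:\mathbb R^{pk}\to[0,1]$ be measurable. If $e_0(k)=\int\phi_k\,d\nu^{\otimes pk}$ has rate at least $a$ and $e_1(k)=\int(1-\phi_k)\,d\mu^{\otimes pk}$ has rate at least $b$, then $(a,b)$ is $p$-feasible.

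## IV. Main Results

### A. Technical Preliminaries

We use the notation of [1]. Let $C=I_0(0)$ and $D_{\min}=\min\{D(0\|1),D(1\|0)\}$. Let $I_0^{-1}(u)$ be the largest solution of $I_0(x)=u$, and $I_1^{-1}(u)$ the smallest solution of $I_1(x)=u$. For $0<z<(m-n)D_{\min}$, set

$$h(z)=(m-n)\min\Big\{I_0\Big(I_1^{-1}\big(\tfrac z{m-n}\big)\Big),\ I_1\Big(I_0^{-1}\big(\tfrac z{m-n}\big)\Big)\Big\}.$$

**Definition 2.** A pair $(z_e,z_s)\in\mathbb R_+^2$ is *admissible* if $z_e\le mC$, $z_s\le(m-2n)^+C$, and $z_e\le h(z_s)$ whenever $z_s>0$.

The following lemma, proved in Appendix B, translates this notation into feasibility.

**Lemma 2.**

1. For $z\ge0$, the pair $(z,z)$ is $p$-feasible if and only if $z\le pC$.
2. For $z,z'>0$, both $(z,z')$ and $(z',z)$ are $(m-n)$-feasible if and only if $z<(m-n)D_{\min}$ and $z'\le h(z)$.
3. A pair $(z_e,z_s)\in\mathbb R_+^2$ is admissible if and only if

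$$\begin{array}{ll}(z_e,z_e)\text{ is }m\text{-feasible},&(z_e,z_s)\text{ is }(m-n)\text{-feasible},\\[2pt] (z_s,z_e)\text{ is }(m-n)\text{-feasible},\quad&(z_s,z_s)\text{ is }(m-2n)^+\text{-feasible}.\end{array} \tag{5}$$

The four conditions correspond to the attacker being absent or present under each hypothesis. Each counts the sensors that must be benign under both.

### B. Fundamental Limits

The next theorem is [1, Theorem 3 and Corollary 1]. It is proved in Appendix C.

**Theorem 1.** Every detector $f$ satisfies:

1. $\mathcal E(f)\le mC$;
2. $\mathcal S(f)\le(m-2n)^+C$;
3. $\mathcal S(f)\le\mathcal E(f)$;
4. $\mathcal S(f)\le h(\mathcal E(f))$ if $0<\mathcal E(f)<(m-n)D_{\min}$, and $\mathcal S(f)=0$ if $\mathcal E(f)\ge(m-n)D_{\min}$.

Moreover, $(\mathcal E(f),\mathcal S(f))$ is admissible.

### C. Achievability

If $m\le2n$, every admissible pair has $z_s=0$, and the sign of $\Sigma_{\mathcal M}$ achieves it by Lemma 1. For $m>2n$ we use the following detector, which needs one sort per time step.

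> **Algorithm 1: the clipped detector $f^\tau$, for $\tau\in\mathbb R$.**
>
> 1. Sort $\bar\lambda_1,\dots,\bar\lambda_m$. Let $L$, $K$, $H$ be the sums of the lowest $n$, the middle $m-2n$ and the highest $n$ values.
> 2. Compute $T=\max\{L,-\tau\}+K+\min\{H,\tau\}$.
> 3. Decide $1$ if $T\ge0$, and $0$ otherwise.

**Theorem 2.** Let $m>2n$, let $(z_e,z_s)$ be admissible, and put $\tau=z_e-z_s$. At every time $k$, the error probability of $f^\tau$ is at most

$$\Big(1+\tbinom mn\Big)e^{-kz_e}\ \text{ without attack},\qquad \Big(1+\tbinom{m-n}n\Big)e^{-kz_s}\ \text{ under any attack}.$$

Hence $\mathcal E(f^\tau)\ge z_e$ and $\mathcal S(f^\tau)\ge z_s$.

The proof is in Appendix D. Theorems 1 and 2 determine the trade-off completely.

Theorem 4 of [1] is stated for a particular detector, so we treat that detector as well. Put $J_j(\mathcal O)=\sum_{i\in\mathcal O}I_j(\bar\lambda_i)$ and $\delta_j=\min_{|\mathcal O|=m-n}J_j(\mathcal O)$ for $j=0,1$.

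> **Algorithm 2: the detector $f^*_{z_s}$ of [1].**
>
> 1. If $\delta_0<z_s$, decide $0$.
> 2. Otherwise, if $\delta_1<z_s$, decide $1$.
> 3. Otherwise, decide $0$ if $\Sigma_{\mathcal M}<0$ and $1$ if $\Sigma_{\mathcal M}\ge0$.

**Theorem 3.** Let $(z_e,z_s)$ be admissible. At every time $k$, the error probability of $f^*_{z_s}$ is at most $(2k)^me^{-(k-1)z_e}$ without attack, and at most $(2k)^me^{-(k-1)z_s}$ under any attack. Hence $\mathcal E(f^*_{z_s})\ge z_e$ and $\mathcal S(f^*_{z_s})\ge z_s$.

The proof is in Appendix E.

### D. Special Case: Symmetric Distribution

Suppose $m>2n$ and $I_0'(0)=-I_1'(0)$. Choose $w^*$ with $c(w^*)=C$, as in Appendix B. By (1), the line $(w^*-\theta)x+C$ supports $I_\theta$ at $0$. Thus $I_\theta'(0)=w^*-\theta$, and $w^*=1/2$. Then

$$\tfrac12\,mC+\tfrac12\,(m-2n)C=(m-n)\,c(\tfrac12),$$

so $(mC,(m-2n)C)$ satisfies (5). This recovers [1, Theorem 5]. It also shows that clipping at $\tau=2nC$ maximizes efficiency and security together.

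## V. Extension

Let $\mathcal H$ be any nonempty family of possible benign sets, with a target $z_{\mathcal A}\in\mathbb R_+$ for each $\mathcal A\in\mathcal H$.

**Theorem 4.** Some detector attains $z_{\mathcal A}$ on every $\mathcal A\in\mathcal H$ if and only if $(z_{\mathcal A},z_{\mathcal B})$ is $|\mathcal A\cap\mathcal B|$-feasible for all $\mathcal A,\mathcal B\in\mathcal H$.

*Proof.* Necessity is Lemma 3 in Appendix C. For sufficiency, combine pairwise tests in the manner of [9], deciding $1$ exactly when

$$\min_{\mathcal A\in\mathcal H}\max_{\mathcal B\in\mathcal H}\{\Sigma_{\mathcal A\cap\mathcal B}-z_{\mathcal A}+z_{\mathcal B}\}\ge0 .$$

If $\theta=0$ and $\mathcal A$ is benign, an error requires $\Sigma_{\mathcal A\cap\mathcal B}\ge z_{\mathcal A}-z_{\mathcal B}$ for some $\mathcal B$. If $\theta=1$ and $\mathcal B$ is benign, it requires $\Sigma_{\mathcal A\cap\mathcal B}<z_{\mathcal A}-z_{\mathcal B}$ for some $\mathcal A$. By Lemma 1, these events have probabilities at most $|\mathcal H|e^{-kz_{\mathcal A}}$ and $|\mathcal H|e^{-kz_{\mathcal B}}$. ∎

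This gives the achievable regions in both settings of [1, Section V]. Since $c\ge0$ on $[0,1]$ by Jensen's inequality, only the smallest intersections matter. If $m_s\le m-n$ designated sensors cannot be compromised, then $(m-2n)^+$ in (5) becomes $\max\{m-2n,m_s\}$. If rate $z_j$ is wanted against $j$ compromised sensors, the condition is that every $(z_j,z_{j'})$ be $(m-j-j')^+$-feasible.

**Remark 1.** The clipped statistic has the same min–max form, with one entry for each condition in (5):

$$T=\min\big\{\max\{L+K+H,\ K+H-\tau\},\ \max\{L+K+\tau,\ K\}\big\}.$$

## VI. Numerical Example

Let $\nu=\mathcal N(0,1)$, $\mu=\mathcal N(2,1)$, $m=9$ and $n=2$. Then $c(w)=2w(1-w)$ and $C=1/2$, so $(z_e,z_s)=(4.5,2.5)$ is admissible. With $\tau=2$, Theorem 2 bounds the error probability by $37e^{-4.5k}$ without attack and by $22e^{-2.5k}$ under any attack. By Theorem 1, neither exponent can be improved.

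## VII. Conclusion

The trade-off between security and efficiency is governed by four tests between simple hypotheses. The attacker can force any detector to perform each of them, and one clipped sum performs all four at the cost of a constant factor in the error bounds.

## Appendix A: The Proof of Lemma 1

1) Independence gives

$$\mathbb E_\theta\, e^{k(w-\theta)\Sigma_{\mathcal O}}=e^{-kp\,c(w)}. \tag{6}$$

With $w$ as in (4), Markov's inequality yields

$$\mathbb P_0(\Sigma_{\mathcal O}\ge a-b)\le e^{-k[w(a-b)+p\,c(w)]}\le e^{-ka}.$$

The second bound follows by symmetry.

2) We may assume $a,b>0$. Fix $w\in[0,1]$ and $\eta>0$, and let $Q=Q_w^{\otimes pk}$. By (2), the $Q_w$-means of $\log(d\nu/dQ_w)$ and $\log(d\mu/dQ_w)$ are $-d_0(w)$ and $-d_1(w)$. By the weak law of large numbers, the event

$$G_k=\Big\{\frac{d\nu^{\otimes pk}}{dQ}\ge e^{-k(p\,d_0(w)+\eta)},\quad \frac{d\mu^{\otimes pk}}{dQ}\ge e^{-k(p\,d_1(w)+\eta)}\Big\}$$

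has $Q(G_k)\to1$. Hence

$$e^{k(p\,d_0(w)+\eta)}e_0(k)+e^{k(p\,d_1(w)+\eta)}e_1(k)\ \ge\ \int_{G_k}\phi_k\,dQ+\int_{G_k}(1-\phi_k)\,dQ\ \to\ 1 .$$

If both $a>p\,d_0(w)$ and $b>p\,d_1(w)$, the left side would tend to $0$ for small $\eta$. So the closed sets $\{w:a\le p\,d_0(w)\}$ and $\{w:b\le p\,d_1(w)\}$ cover $[0,1]$.

The first set omits $0$ and the second omits $1$, so both are nonempty. Since $[0,1]$ is connected, they share a point $w$. There the equality in (3) gives $(1-w)a+wb\le p\,c(w)$. ∎

## Appendix B: The Proof of Lemma 2

1) By (1), $c(w)\le C$ for all $w$. Since $\xi(0)<0<\xi(1)$, some $w^*\in(0,1)$ has $\xi(w^*)=0$, and then $c(w^*)=C$ by (2). Thus $\max_{[0,1]}c=C$, which gives the claim.

2) Put $p=m-n$. By symmetry, it suffices to prove that

$$(z,z')\text{ is }p\text{-feasible}\iff z<pD(1\|0)\ \text{ and }\ z'\le pI_1(I_0^{-1}(z/p)). \tag{7}$$

Whenever $z<pD(1\|0)$, continuity gives $v\in(0,1)$ with $p\,d_0(v)=z$. For $x>\xi(v)$ we have $I_0(x)\ge vx+c(v)>d_0(v)$. So $I_0^{-1}(z/p)=\xi(v)$, and the last inequality in (7) reads $z'\le p\,d_1(v)$. If it holds, the equality in (3) gives (4) at $v$.

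Conversely, let $w$ witness feasibility. Then $0<w<1$, because $z,z'>0$ and $c(0)=c(1)=0$. By (3),

$$(1-w)z+wz'\le(1-w)\,pI_0(x)+w\,pI_1(x)\quad\text{for all }x .$$

Taking $x=\xi(1)$ gives $z<pD(1\|0)$. Taking $x=\xi(v)$ then gives $z'\le p\,d_1(v)$.

3) By part 1, the first and last conditions of (5) say that $z_e\le mC$ and $z_s\le(m-2n)^+C$. Assume these. If $z_s>0$, parts 1 and 2 applied to $(z_s,z_s)$ give $z_s<(m-n)D_{\min}$, so $h(z_s)$ is defined and nonnegative. If $z_ez_s=0$, the remaining conditions on both sides hold automatically. Otherwise they are equivalent by part 2 with $z=z_s$ and $z'=z_e$. ∎

## Appendix C: The Proof of Theorem 1

**Lemma 3.** If $f$ attains $a\in\mathbb R_+$ on $\mathcal A$ and $b\in\mathbb R_+$ on $\mathcal B$, then $(a,b)$ is $|\mathcal A\cap\mathcal B|$-feasible.

*Proof.* Consider independent reports in which $\mathcal A\cap\mathcal B$ sends true measurements, $\mathcal A\setminus\mathcal B$ sends samples of $\nu$, and $\mathcal M\setminus\mathcal A$ sends samples of $\mu$. Under $\theta=0$, an attacker can produce these reports while leaving $\mathcal A$ intact. Under $\theta=1$, it can produce them while leaving $\mathcal B$ intact.

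The reports outside $\mathcal A\cap\mathcal B$ have the same law in both cases. Integrating $f_k$ over them gives a test $\phi_k$ on $\mathcal A\cap\mathcal B$ with the same two error probabilities. Now apply part 2 of Lemma 1. ∎

*Proof of Theorem 1.* Statement 3 holds because $g=\mathbf 0$ is allowed. Lemma 3 with $\mathcal A=\mathcal B=\mathcal M$, together with part 1 of Lemma 2, shows that every finite $a\in[0,\mathcal E(f)]$ is at most $mC$. This proves statement 1 and shows that $z_e=\mathcal E(f)$ and $z_s=\mathcal S(f)$ are finite.

Let $\mathcal A$ and $\mathcal B$ be the first and the last $m-n$ sensors, so that $|\mathcal A\cap\mathcal B|=(m-2n)^+$. Lemma 3, applied to $(\mathcal M,\mathcal M)$, $(\mathcal M,\mathcal B)$, $(\mathcal A,\mathcal M)$ and $(\mathcal A,\mathcal B)$, gives (5). So $(z_e,z_s)$ is admissible, which includes statement 2.

Statement 4 is trivial if $z_s=0$. Otherwise $z_e\ge z_s>0$, and part 2 of Lemma 2 gives $z_e<(m-n)D_{\min}$ and $z_s\le h(z_e)$. ∎

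## Appendix D: The Proof of Theorem 2

Exchanging the hypotheses preserves (5) and turns $(L,K,H)$ into $(-H,-K,-L)$, hence $T$ into $-T$. It therefore suffices to bound $\mathbb P_0(T\ge0)$.

*Without attack.* Since $\min\{H,\tau\}\le H$,

$$T\le\max\{L+K+H,\ K+H-\tau\}.$$

So $T\ge0$ implies that $\Sigma_{\mathcal M}\ge0$, or that $\Sigma_{\mathcal O}\ge z_e-z_s$ for one of the $\binom mn$ sets $\mathcal O$ of size $m-n$. By Lemma 1 and the first row of (5), each of these events has probability at most $e^{-kz_e}$.

*Under attack.* Let $\mathcal A$ be the set of $m-n$ benign sensors. Since $\min\{H,\tau\}\le\tau$,

$$T\le\max\{L+K+\tau,\ K\}.$$

For $j\le m-n$, the $j$th smallest of all the values $\bar\lambda_i$ is at most the $j$th smallest benign value. Hence $L+K\le\Sigma_{\mathcal A}$, and $K$ is at most the sum of the $m-2n$ largest benign values.

So $T\ge0$ implies that $\Sigma_{\mathcal A}\ge z_s-z_e$, or that $\Sigma_{\mathcal O}\ge0$ for one of the $\binom{m-n}n$ sets $\mathcal O\subseteq\mathcal A$ of size $m-2n$. These events involve only benign sensors. By Lemma 1 and the second row of (5), each has probability at most $e^{-kz_s}$.

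A union bound finishes both cases. ∎

## Appendix E: The Proof of Theorem 3

As in [1], we show that the decision is correct when $J_\theta$ is small on the benign sensors, and then bound the probability that it is large.

**Part I.** If $(a,b)$ is $p$-feasible and $|\mathcal A\cap\mathcal B|\ge p$, then

$$J_0(\mathcal A)<a\ \text{ and }\ J_1(\mathcal B)<b\ \text{ cannot both hold.} \tag{8}$$

Indeed, take $w$ from (4) and sum (3) over $p$ common sensors. Since $I_0,I_1\ge0$, this gives $(1-w)J_0(\mathcal A)+wJ_1(\mathcal B)\ge p\,c(w)\ge(1-w)a+wb$.

Suppose $|\mathcal A|=m-n$ and $J_\theta(\mathcal A)<z_s$. Then $\delta_\theta<z_s$, while (5) and (8) give $\delta_{1-\theta}\ge z_s$. The decision is $\theta$.

Suppose instead that $J_\theta(\mathcal M)<z_e$. Again (5) and (8) give $\delta_{1-\theta}\ge z_s$, so steps 1 and 2 cannot output $1-\theta$. Taking $w=w^*$ in (1),

$$(w^*-\theta)\Sigma_{\mathcal M}\le J_\theta(\mathcal M)-mC<0 .$$

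Thus $\Sigma_{\mathcal M}<0$ if $\theta=0$ and $\Sigma_{\mathcal M}>0$ if $\theta=1$. The decision is again $\theta$.

**Part II.** It remains to show that, for any fixed benign set $\mathcal A$ and any $z\ge0$,

$$\mathbb P_\theta(J_\theta(\mathcal A)\ge z)\le(2k)^me^{-(k-1)z}. \tag{9}$$

We first derive the standard two-sided Chernoff bound (cf. [11, Section 2.2]). Fix $i\in\mathcal A$ and $u\ge0$. By (1), the set $\{x:kI_\theta(x)>u\}$ is the union over $w$ of the sets $\{x:k[(w-\theta)x+c(w)]>u\}$. Each of these is empty or an open half-line. By (6) and Markov's inequality, each contains $\bar\lambda_i$ with probability at most $e^{-u}$.

Half-lines pointing in the same direction are nested, so their union obeys the same bound. With two directions, we get $\mathbb P_\theta(kI_\theta(\bar\lambda_i)>u)\le2e^{-u}$. Putting $\beta=1-1/k$,

$$\mathbb E_\theta\,e^{(k-1)I_\theta(\bar\lambda_i)}\le1+\int_0^\infty\beta e^{\beta u}\,2e^{-u}\,du=2k-1 .$$

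Independence across the sensors in $\mathcal A$ and Markov's inequality now give (9). ∎
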